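# A short proof of the best constant for the uncentered maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grafakos and Montgomery-Smith on the norm of the uncentered Hardy–Littlewood maximal operator on $L^p(\mathbb R)$. The upper bound comes from one integration of a weak type estimate with two levels, and the lower bound from one average of a power function.

&nbsp;

The uncentered Hardy–Littlewood maximal function of $f\in L^1_{\rm loc}(\mathbb R)$ is
$$
(\mathcal Mf)(x)=\sup_{I\ni x}\frac1{|I|}\int_I|f(y)|\,dy,
$$
with $I$ ranging over closed intervals of finite positive length. Grafakos and Montgomery-Smith [GM] determined the norm of $\mathcal M$ on $L^p(\mathbb R)$. In this note we show that the textbook proof that $\mathcal M$ is bounded yields this exact value after one change. The only tools are the inner regularity of Lebesgue measure and Tonelli's theorem.

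**Theorem** ([GM]). *Let $1<p<\infty$, and let $c$ be the unique positive number with*
$$
(p-1)\,c^p-p\,c^{p-1}-1=0.\tag{1}
$$
*Then $\mathcal M:L^p(\mathbb R)\to L^p(\mathbb R)$ has norm $c$.*

We shall use (1) divided by $c^{p-1}$, that is,
$$
(p-1)(c-1)=1+c^{1-p}.\tag{2}
$$
The left side vanishes at $c=1$ and increases to infinity, while the right side is positive and decreasing. So there is exactly one positive solution, and it satisfies $c>1$.

The upper bound rests on the following estimate, in which $u_+=\max(u,0)$.

**Lemma.** *If $f\ge0$ is locally integrable and $0<s<t$, then*
$$
(t-s)\,|\{\mathcal Mf>t\}|\le\int_{\mathbb R}(f-s)_+\,dx+\int_{\mathbb R}(f-t)_+\,dx.\tag{3}
$$

An average that exceeds $t$ still does so when its interval is slightly enlarged. Hence $\{\mathcal Mf>t\}$ is the union of the bounded open intervals $I$ with $\int_I(f-t)\,dx>0$. Cover a compact subset $K$ of this set by as few of these intervals as possible, say $I_1,\dots,I_m$, and put $N=\sum_j\chi_{I_j}$. Then $N\le2$: if three intervals share a point, one reaching farthest left and one reaching farthest right cover all three. On $U=\bigcup_jI_j$ we thus have $N-1\in\{0,1\}$, and so
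$$
(t-s)+N(f-t)=(f-s)+(N-1)(f-t)\le(f-s)_++(f-t)_+.
$$
Integrate this over $U\supset K$. Since $\int_UN(f-t)\,dx=\sum_j\int_{I_j}(f-t)\,dx\ge0$, the right side of (3) is at least $(t-s)|K|$. Taking the supremum over $K$ proves the Lemma.

&nbsp;

We turn to the Theorem. Let $f\in L^p(\mathbb R)$; we may replace $f$ by $|f|$. With $t=cs$, inequality (3) reads
$$
(c-1)\,s\,|\{\mathcal Mf/c>s\}|\le\int_{\mathbb R}(f-s)_+\,dx+c\int_{\mathbb R}(f/c-s)_+\,dx.
$$
Multiply by $p(p-1)s^{p-2}$ and integrate over $s>0$. By Tonelli's theorem and the identities
$$
\int_0^u p\,s^{p-1}\,ds=u^p=\int_0^\infty p(p-1)\,s^{p-2}(u-s)_+\,ds\qquad(0\le u\le\infty),
$$
the result is
$$
(p-1)(c-1)\,\|\mathcal Mf/c\|_p^p\le(1+c^{1-p})\,\|f\|_p^p.\tag{4}
$$
The two coefficients are equal by (2). Therefore $\|\mathcal Mf\|_p\le c\,\|f\|_p$.

For the lower bound, let $0<a<1/p$, and define $f_a\in L^p(\mathbb R)$ by $f_a(x)=|x|^{-a}$ for $0<|x|\le1$ and $f_a(x)=0$ otherwise. Put $\gamma=c^{-p}<1$. For $0<|x|\le 1$, averaging $f_a$ over the interval with endpoints $x$ and $-\gamma x$ gives
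$$
(\mathcal Mf_a)(x)\ge\frac{1+\gamma^{1-a}}{(1-a)(1+\gamma)}\,f_a(x),\tag{5}
$$
and for all other $x$ this is trivial. The norm of $\mathcal M$ is therefore at least the fraction in (5). As $a\to1/p$, that fraction tends to
$$
\frac{p\,(1+c^{1-p})}{(p-1)(1+c^{-p})}=c\cdot\frac{p\,(c-1)}{c+c^{1-p}}=c,
$$
where both equalities come from (2). The Theorem is proved.

&nbsp;

We end with some comments on the argument and its sources. The textbook proof, which goes back to Wiener [W], truncates $f$ at height $s$ and applies the weak type $(1,1)$ inequality. On the line that inequality holds with constant $2$, by the classical selection of intervals used above (see [B]). This gives (3) with $2\int(f-s)_+\,dx$ on the right, and leads to the bound $2^{1/p}p/(p-1)$. Our one change is that a point covered for the second time costs only $(f-t)_+$.

Equation (1) need not be known in advance. Inequality (4) holds with any $r>1$ in place of $c$, so the $p$-th power of the norm is at most
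$$
\frac{r^p+r}{(p-1)(r-1)}.
$$
Setting the derivative of this expression equal to zero gives (1).

Next, let $\mu$ be a locally finite Borel measure on $\mathbb R$, and define $\mathcal M_\mu$ by $\mu$-averages over bounded open intervals of positive measure. Since $\mu$ is inner regular and $\sigma$-finite, the proofs of (3) and (4) apply to $\mathcal M_\mu$ as they stand. We recover a result of Grafakos and Kinnunen.

**Corollary** ([GK]). *For $1<p<\infty$, the norm of $\mathcal M_\mu$ on $L^p(\mu)$ is at most $c$.*

The proof in [GM], and those of its extensions in [GK] and [CO], pass through the estimate
$$
t\,|\{\mathcal Mf>t\}|\le\int_{\{\mathcal Mf>t\}}f\,dx+\int_{\mathbb R}(f-t)_+\,dx\tag{6}
$$
or its analogue. In [GM] it is derived from the sunrise lemma for the two one-sided maximal functions, together with Lebesgue's differentiation theorem. In [GK] and [CO], which are closest to our argument, it is derived by counting the overlaps in a covering, and we owe that idea to them.

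Because $\mathcal Mf$ occurs on both sides of (6), integration leaves the mixed term $\int f(\mathcal Mf)^{p-1}dx$. One must then apply Hölder's inequality and solve a nonlinear inequality for $\|\mathcal Mf\|_p/\|f\|_p$. This in turn requires $\|\mathcal Mf\|_p<\infty$, which has to come from an earlier proof of boundedness or from an approximation argument. For integrable $f$, our Lemma is a weakening of (6), as one sees from $f\le s+(f-s)_+$. The point of this note is that the weaker estimate still carries the best constant. It has $\mathcal Mf$ on one side only, so all three of those steps disappear.

Power functions are the examples in [GM] as well, where $|x|^{-1/p}$ is truncated at both ends. Taking a smaller exponent on a bounded set, as in [CO], leaves no truncation error to estimate. Finally, the use of two proportional levels has a precedent in martingale theory, where Doob's inequality can be obtained from the bound $(t-s)\,\mathbb P(\max_{k\le n}X_k\ge t)\le\mathbb E(X_n-s)_+$ (see [OST], and also [ABPST]).

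&nbsp;
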